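# The memorization capacity of deep ReLU networks: exact asymptotics and a phase transition in the separation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many labeled points a deep ReLU network can memorize when the inputs are only known to be $\delta$-separated. For width $N$ and depth $L\to\infty$ with $\log L=o(\log N)$, we find the capacity including its leading constant. Let $\rho$ be the limit of $\log(1/\delta)/(L\log N)$. If $\rho<1$, the capacity is $\frac12N^2L^2\log_2N$ label bits, whatever the separation. If $\rho>1$, it collapses to $(2+\frac1{\rho-1})N^2L$ points. We also show that memorizing $n$ points in $\mathbb R^D$ with $r$-bit labels takes $\Theta(\min\{n,\,D+\log(1/\delta)+\sqrt{nr}\})$ weights. This answers a question of Siegel and improves the known constructions by polynomial factors. As applications, we obtain the leading constant of the VC dimension and of the approximation error for univariate Lipschitz functions.

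## 1. Introduction

How much information can a neural network store and recall? Lower bounds on the VC dimension rest on this question, and so do the fastest approximation rates for smooth functions, whose local coefficients must be stored in the weights. On a regular grid, a ReLU network of width $N$ and depth $L$ can store order $N^2L^2\log N$ bits (Bartlett et al., 2019; Shen et al., 2022; Nagler, 2026). Data rarely lie on a grid. Nagler and Langer (2026) identified the fitting of irregularly placed points as the main obstacle to approximation on sets of low intrinsic dimension.

One line of work makes no assumption on the inputs. Then $n$ points can be memorized with $O(n)$ weights (Baum, 1988; Yun et al., 2019), and at least $(n-1)/2$ parameters are needed (Sontag, 1997).

A second line assumes that the inputs are $\delta$-separated. Park et al. (2021) showed that sublinearly many weights then suffice, and Vardi et al. (2022) reached $\sqrt n$ up to logarithms when $1/\delta$ is polynomial in $n$. Nagler and Langer (2026) and Yang and Yang (2026) extended this to flexible width and depth. These three constructions store the digits of every input next to its label, so each point costs $\log(1/\delta)$ extra bits. Siegel (2023) proved that order $n$ weights are needed when $\delta$ is exponentially small, and asked for the precise dependence on $n$ and $\delta$. For $\log(1/\delta)=\sqrt n$ and binary labels, the best known bounds were $\sqrt n$ and $n^{3/4}$.

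We resolve this problem through the following results.

- **The exact capacity.** For deep networks whose width is large compared with their depth, we determine the capacity up to a factor $1+o(1)$ on both sides of a phase transition at $\delta=N^{-L}$ (Theorem 3.1).
- **All width-to-depth ratios.** For every $N$ and $L$, we give a construction that is optimal up to constants among networks with parameters polynomial in the width (Theorem 4.1).
- **The optimal number of weights.** We determine this number up to absolute constants, jointly in the sample size, dimension, separation and label length, among all feedforward architectures (Theorem 4.2).
- **Sharp constants in learning and approximation.** We derive asymptotic formulas for the VC dimension and for the approximation error of univariate Lipschitz functions (Section 5).

## 2. Preliminaries

**Definition 2.1 (Fully connected networks).** Let $\sigma(x)=\max\{x,0\}$, applied componentwise. The class $\mathcal F(N,L)$ consists of the functions $A_L\circ\sigma\circ A_{L-1}\circ\cdots\circ\sigma\circ A_0$, where the $A_l$ are affine and each of the $L$ hidden layers has at most $N$ units. The input dimension is arbitrary, and the parameters are arbitrary reals. We write $\mathcal F(N,L,B)$ if all parameters have magnitude at most $B$.

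**Definition 2.2 (Capacity).** Let $0<\delta\le1/2$ and $r\in\mathbb N$. A *$(\delta,r)$-data set* consists of points $\mathbf x_i$ in the Euclidean unit ball of some $\mathbb R^D$, at mutual distance at least $\delta$, with labels $y_i\in\{0,\dots,2^r-1\}$. A network $\phi$ *memorizes* it if $\phi(\mathbf x_i)=y_i$ for all $i$. The *capacity* $M(N,L,\delta,r)$ is the largest $n$ such that every $(\delta,r)$-data set with at most $n$ points is memorized by some $\phi\in\mathcal F(N,L)$.

**Notation.** Logarithms are to base 2, $N\ge2$, and $[k]=\{1,\dots,k\}$. We put
$$\lambda=\log(1/\delta),\qquad V=\tfrac12N^2L^2\log N .$$
The relations $\lesssim$ and $\asymp$ hide absolute constants, and $a\sim b$ means $a/b\to1$. Asymptotic statements refer to sequences with
$$L\to\infty,\qquad\log L=o(\log N).\tag{R}$$

## 3. The capacity of deep and wide networks

### 3.1 Main result

**Theorem 3.1.** *Assume* (R), $r=o(L\log N)$ *and* $\lambda/(L\log N)\to\rho\in[0,\infty)$. *Then*
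$$
M(N,L,\delta,r)\sim\begin{cases}\dfrac{N^2L^2\log N}{2r}&\text{if }\rho<1,\\[3mm]\Bigl(2+\dfrac1{\rho-1}\Bigr)N^2L&\text{if }\rho>1.\end{cases}
$$

For $\rho<1$, the position of the points costs nothing: the worst arrangement can carry asymptotically as many labels as the best one (Corollary 5.1). For $\rho>1$, the capacity is proportional to the number of parameters. As $\rho\to\infty$, it tends to two points per parameter, which matches Sontag's bound for arbitrary inputs. Table 1 compares our results with earlier ones.

| Reference | Sufficient | Necessary |
|---|---|---|
| Vardi et al. (2022) | $P\asymp\sqrt{n\log n}+(\lambda+r)\sqrt{n/\log n}$ | $P\gtrsim\sqrt n$ |
| Siegel (2023) | | $P\gtrsim n$ if $\lambda\ge cn$ |
| Nagler and Langer (2026) | $n\le N^2L^2$, at depth $L+L\sqrt{\frac{\log L}{\log N}}+\frac{L(\lambda+r)}{\sqrt{\log N\log(NL)}}$ | |
| Yang and Yang (2026) | $N^2L^2\log N\asymp n(\lambda+r)$ | $N^2L^2\gtrsim\frac{nr}{r+\log n}+\min\{n,\lambda^2\}$ |
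| Theorem 4.1 (parameters $\le N^{O(1)}$) | $N^2L^2\log N\gtrsim nr$ and $L\log N\gtrsim\lambda+r$ | the same |
| Theorem 4.2 | $P\asymp\min\{n,\lambda+\sqrt{nr}\}$ | the same |

*Table 1: Memorization of $n$ points in fixed dimension. $P$ is the number of weights.*

### 3.2 Optimality

The upper bounds on the capacity rest on a compression property. For input dimension $D$, let $W_l=lN(N+1)+ND$, which bounds the number of parameters in the first $l$ affine maps. Put $W=W_{L+1}$, write the networks as $\phi_\theta$ with $\theta\in\mathbb R^W$, and define
$$H=W\log(87NL^2)+\min\Bigl\{WNL,\ \log(87NL^2)\sum_{l=1}^LW_l\Bigr\}.$$
Under (R) and $D=o(NL)$, we have $W\sim N^2L$ and $H\sim V$.

**Proposition 3.2.** *Fix $\mathbf x_1,\dots,\mathbf x_m\in\mathbb R^D$, not necessarily distinct, and let $f_i(\theta)=\phi_\theta(\mathbf x_i)-t_i$. For almost all $(t_i)\in\mathbb R^m$, the following hold.*

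1. *If $|I|\le W$, the set $Z_I=\{\theta:f_i(\theta)=0\text{ for }i\in I\}$ has at most $2^H$ connected components.*
2. *If no $f_i$ vanishes at $\theta$, there are a set $I$ with $|I|\le W$ and a component of $Z_I$ on which every $f_j$ with $j\notin I$ has the sign of $f_j(\theta)$.*

*In particular, $(f_1,\dots,f_m)$ has at most $2^H(2m+1)^W$ sign patterns without zeros.*

The sample size enters this count with exponent $W$. In the layerwise count of Bartlett et al. (2019), the exponent is of order $WL$. Two consequences follow.

**Proposition 3.3.** *Let $2\le n\le M(N,L,\delta,r)$.*

1. *With $D=\lceil\log n\rceil$, we have $nr\le H+W\log(2^{r+1}n)$.*
2. *With $D=1$ and $k=\lfloor n/2\rfloor\ge W$, we have $(k-W)\bigl(\lambda-2-L\log(N+1)\bigr)\le H+W\log(2k+1)$.*

### 3.3 Outline and main tools for the proof of Theorem 3.1

A layer can extract about $\log N$ bits from a real number (Bartlett et al., 1998, 2019). A weight in layer $\ell$ can therefore supply $(L-\ell)\log N$ bits, followed by one real remainder. Summing over all weights gives $V$ bits and $N^2L$ remainders. Our first tool makes almost all of this storage accessible.

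Fix $\varepsilon\in(0,1/4)$ and a large absolute integer $c_0$, and put
$$\beta=\lfloor(1-\varepsilon)\log N\rfloor,\quad b=2^\beta,\quad q=L^4,\quad N'=q\lfloor(1-\varepsilon)N/q\rfloor,\quad T=L-c_0 .$$
An *address* is a triple $(\ell,i,J)$ with level $\ell\in\{2,\dots,T-1\}$, row $i\in[N'/q]\times[q]$ and block $J\in[N'/q]$. Each level has $N'^2/q$ addresses, so there are at most $N^2/L^3$ in total. An address of level $\ell$ holds $B_\ell=q\beta(T-\ell)$ bits. Hence
$$\sum_{\text{addresses}}B_\ell\sim(1-\varepsilon)^3V.\tag{1}$$

**Proposition 3.4.** *Assume* (R). *Give some of the addresses pairwise disjoint closed intervals in $[0,1]$. Give each of these a string of $B_\ell$ bits and a vector $\mathbf a\in[0,1)^q$. There is a network of width $N'+o(N)$ and depth $T+O(1)$ that maps every point of the interval of an address to $(\mathbf z,\mathbf a)$, where $\mathbf z\in\{0,1\}^{q\beta T}$ is its string padded with leading zeros.*

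We project the data to a line and assign a run of consecutive points to each address. While the memory is being read, a separate part of the network reads about $L\log N$ bits of the input. If $\rho<1$, these bits identify the point, and a hash of them recovers its label from $\mathbf z$.

If $\rho>1$, close neighbors must be separated by stored thresholds. We show that at most $n/2$ of these thresholds need high precision. Each one takes either a real remainder or $(\rho-1)L\log N$ bits. Thus
$$\frac n2\approx N^2L+\frac{V}{(\rho-1)L\log N},$$
which is the second formula of the theorem.

*Relation to earlier proofs.* Our construction for $\rho<1$ never stores the inputs. It uses retrieval by random linear systems (Dietzfelbinger and Pagh, 2008), and Theorem 4.1 uses a cascade of fingerprint tables (Müller et al., 2014). Both are standard in data structures. Dutta et al. (2026) use hashing inside ReLU networks for a different purpose. The data set of close pairs in Proposition 3.3 is due to Siegel (2023), and its comparison with $(N+1)^L$ linear pieces also appears in Yang and Yang (2026). We obtain the sharp constant by combining it with sample compression, in the spirit of Littlestone and Warmuth (1986).

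## 4. General architectures

Up to constants, no relation between width and depth is needed.

**Theorem 4.1.** *Let $N\ge2$, $L\ge1$ and $\Lambda=\min\{N,\log(NL)\}$. There is an absolute constant $C$ with the following properties.*

1. *Every $(\delta,r)$-data set with at most $n$ points is memorized by a network in $\mathcal F(CN,CL)$ if $n\le N^2L$, and also if*
$$nr\le N^2L^2\log N\quad\text{and}\quad\lambda\le L\log N.\tag{2}$$
*If* (2) *holds and $r\le L\log N$, the network can be taken in $\mathcal F(CN,CL,N^C)$.*
2. *If $n\le M(N,L,\delta,r)$, then either $n\le CN^2L$, or both $nr\le CN^2L^2\Lambda$ and $\lambda\le CL\Lambda$.*
3. *If $\mathcal F(N,L,N^a)$ memorizes all such data sets and $n\ge2$, then $nr\le C_aN^2L^2\log N$ and $\lambda+r\le C_aL\log N$, where $C_a$ depends only on $a\ge0$.*

Thus the construction is optimal for all $N$ and $L$ among networks with polynomially bounded parameters. It is optimal among all networks whenever $L\le N^{O(1)}$ or $N=O(1)$.

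For the number of weights, the answer is complete. Let $P(n,D,\delta,r)$ be the least $P$ such that every $(\delta,r)$-data set with at most $n$ points in $\mathbb R^D$ is memorized by a feedforward ReLU network with at most $P$ edges. Skip connections are allowed, and the graph may depend on the data.

**Theorem 4.2.** *For $2\le n\le\delta^{-D}$,*
$$P(n,D,\delta,r)\asymp\min\bigl\{n,\ D+\log(1/\delta)+\sqrt{nr}\bigr\}.$$

The condition $n\le\delta^{-D}$ ensures that $n$ separated points exist. The separation enters additively. In particular, for fixed $D$ and binary labels, $\Theta(\sqrt n)$ weights are necessary and sufficient down to $\delta=2^{-\sqrt n}$.

## 5. Application to VC dimension and approximation

Under (R), Bartlett et al. (2019) determine the VC dimension up to constant factors. We obtain an asymptotic formula.

**Corollary 5.1.** *Under* (R) *and $1\le D=o(NL)$, the class $\{\mathbb 1[\phi>0]:\phi\in\mathcal F(N,L)\}$ on $\mathbb R^D$ has VC dimension $(\frac12+o(1))N^2L^2\log N$.*

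*Proof.* For the lower bound, apply Theorem 3.1 with $r=1$ to points on a line with spacing $N^{-3}$. Conversely, a shattered set of size $n$ has $2^n$ sign patterns without zeros for all sufficiently small positive thresholds. Proposition 3.2 gives $n\le H+W\log(2n+1)$, so $n\le(1+o(1))V$. ∎

The order of the approximation error for Hölder classes is known (Shen et al., 2022; Nagler, 2026). For the class $\mathrm{Lip}$ of 1-Lipschitz functions on $[0,1]$, we also find its constant.

**Corollary 5.2.** *Under* (R),
$$\sup_{f\in\mathrm{Lip}}\ \inf_{\phi\in\mathcal F(N,L)}\ \sup_{x\in[0,1]}|f(x)-\phi(x)|\sim\frac2{N^2L^2\log N}.$$

*Proof.* Following Kolmogorov and Tikhomirov (1959), call $g$ a *zigzag* if it has slope $\pm1$ on each interval of the grid with mesh $h=1/n$.

*Lower bound.* There are $2^n$ zigzags with $g(0)=0$. At each grid point, their values lie in a progression with difference $2h$. Suppose each of them is approximated with error less than $h$. Generic thresholds near the midpoints of these progressions give $2^n$ sign patterns from at most $n^2$ functions $f_i$. By Proposition 3.2, this is impossible for $n=\lceil(1+\eta)V\rceil$, for any fixed $\eta>0$.

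*Upper bound.* Every $f\in\mathrm{Lip}$ is within $h$ of a zigzag $g$. Indeed, on each grid interval one of the two slopes keeps $|f-g|\le h$ at the right endpoint, and $f-g$ is monotone in between.

Let $n$ be the sum in (1). Cut $[0,1]$ into blocks, one per address, consisting of $B_\ell$ grid intervals. Shorten each block by a tiny $\omega>0$ at both ends. Use Proposition 3.4 to store the slopes of $g$ as bits $z_1,z_2,\dots$, counted from the end of the string and from the right endpoint $e$ of the original block. Lemma C.1 supplies $e$ and $g(e)$ with width $o(N)$. On the shortened block,
$$g(x)=g(e)-\sum_k(2z_k-1)\min\{h,\sigma(e-x-(k-1)h)\}.$$
By gating (Appendix A), this takes $O(1)$ further layers and $N^{o(1)}$ units.

Finally, clip the result between $\max_e(g(e)-|x-e|)$ and $\min_e(g(e)+|x-e|)$, where $e$ ranges over all block endpoints. These envelopes enclose $g$ and have $O(N^2/L^3)$ pieces, so Lemma C.1 computes them with width $o(N)$. They differ by at most $2\omega$ outside the shortened blocks. The error is therefore at most $h+2\omega$. Let $\omega\to0$ and $\varepsilon\to0$. ∎

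## 6. Discussion

Two resources govern memorization. A deep network holds $V$ bits, and it can read $L\log N$ bits of its input. As long as it can read enough to tell the points apart, all of its storage is available for labels. Beyond that resolution, storage must be spent on the inputs themselves.

Several questions remain open. Theorem 3.1 does not describe the critical window $\rho=1$, fixed depth, or depth polynomial in the width, and its constructions use very large weights. When $\log L\gg\log N\gg1$ and the weights are unbounded, Theorem 4.1 leaves a factor $\Lambda/\log N$. This is the gap in the VC dimension bounds of Bartlett et al. (2019), also raised by Nagler (2026), and we do not close it. It affects neither Theorem 3.1 nor Theorem 4.2. Finally, our results concern representation and make no claim about gradient-based training.

## Appendix A. Proofs of the main results

Depths add under composition, and widths add under parallelization. We also use four elementary operations.

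- *Carrying.* Two units pass a real number through a layer, since $v=\sigma(v)-\sigma(-v)$.
- *Gating.* If $z\in\{0,1\}$ and $0\le v\le K$, then $zv=\sigma(v-K(1-z))$.
- *Comparing.* If $|v-t|\ge\kappa$, then $\mathbb 1[v>t]=\sigma((v-t)/\kappa)-\sigma((v-t)/\kappa-1)$.
- *Tabulating.* Any vector-valued function of $v\in\{0,\dots,k\}$ is affine in the $k$ units $\sigma(v-j)$, $0\le j<k$.

### A.1 Proof of Proposition 3.2

For (1), consider at most $W$ inputs. Their *activation pattern* records which preactivations are positive. There are at most $2^{WNL}$ such patterns.

Given the pattern in the first $l-1$ layers, the at most $WN$ preactivations of layer $l$ are polynomials of degree at most $l$ in $W_l$ variables. By Lemma C.3 and $W/W_l\le2L$, the number of patterns is therefore also at most $\prod_{l=1}^L(16eNL^2)^{W_l}$.

The part of $Z_I$ with a given pattern is a union of sets defined by sign conditions on at most $W(NL+1)$ fixed polynomials of degree at most $L+1$. By Lemma C.3, it has at most $(32eNL^2)^W$ components. Since $32e<87$, multiplying the two counts proves (1).

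For (2), note that the semialgebraic map $\theta\mapsto(\phi_\theta(\mathbf x_i))_{i\in I}$ has an image of measure zero when $|I|=W+1$. Hence, for almost all thresholds, no $W+1$ of the $f_i$ have a common zero.

Let $s_i$ be the sign of $f_i(\theta)$ and $E=\{\theta':s_if_i(\theta')\ge0\text{ for all }i\}$. Choose $\theta^*\in E$ for which $I=\{i:f_i(\theta^*)=0\}$ is as large as possible. Then $|I|\le W$. Let $Z$ be the component of $Z_I$ containing $\theta^*$. By maximality,
$$Z\cap E=\{\theta'\in Z:s_jf_j(\theta')>0\text{ for all }j\notin I\}.$$
This set is nonempty, closed and open in $Z$, so it equals $Z$.

A sign pattern is thus determined by $I$, its signs on $I$, and $Z$. This gives the final bound. ∎

### A.2 Proof of Proposition 3.3

(1) By a volume comparison, the unit ball of $\mathbb R^D$ contains at least $\delta^{-D}\ge n$ points that are $\delta$-separated. Compare the output at each of $n$ such points with one generic threshold between any two consecutive labels. The $2^{nr}$ labelings give distinct sign patterns of $n(2^r-1)$ functions. Apply Proposition 3.2.

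(2) Let $K=\lfloor1/(2\delta)\rfloor\ge2^{\lambda-2}$ and $Q=(N+1)^L$. We may assume $K>Q$, since otherwise the left side is nonpositive. For a network $\phi$, put
$$S_\phi=\{j\in\{0,\dots,K-1\}:\phi(2j\delta)<\tfrac12<\phi(2j\delta+\delta)\}.$$
For each $j\in S_\phi$, a strictly increasing affine piece of $\phi$ takes the value $1/2$ between these two points. Different $j$ require different pieces, and $\phi$ has at most $Q$ pieces. Hence $|S_\phi|\le Q$.

Draw $j_1,\dots,j_k$ independently and uniformly. Label $2j_i\delta$ by 0 and $2j_i\delta+\delta$ by 1. Attach to these two points thresholds in $(1/4,1/2)$ and $(1/2,3/4)$, respectively. Choose the $2k$ thresholds in advance so that Proposition 3.2 holds for all of the finitely many outcomes.

Fix $I\subseteq[2k]$ with $|I|\le W$, and condition on the pairs that $I$ meets. This determines $Z_I$. Choose one parameter vector in each of its components. For each of these networks $\phi$, the probability that all the other $j_i$ lie in $S_\phi$ is at most $(Q/K)^{k-W}$.

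Every outcome can be memorized. By Proposition 3.2(2), the event above therefore occurs for some $I$ and some component. A union bound gives
$$1\le(2k+1)^W\,2^H\,(Q/K)^{k-W}.$$
Take logarithms. ∎

### A.3 Proof of Proposition 3.4

**1. Storage.** Split the string of an address of level $\ell$ into $T-\ell$ consecutive portions, each consisting of $q$ base-$b$ digits. For $c\in[q]$, let $w_c\in[0,1)$ be the word of Lemma B.3 that lists the $c$-th digits of these portions and has remainder $a_c$.

We use $T-1$ consecutive layers of $N'$ memory units, indexed by $(J',c)\in[N'/q]\times[q]$, with values
$$\mathbf m_l=\sigma(U_l\mathbf m_{l-1}+\boldsymbol\pi_l),\qquad\mathbf m_0=0 .$$
For an address $(\ell,i,J)$, the entry of $U_\ell$ from unit $i$ to unit $(J,c)$ is $w_c$. Different addresses use different entries. All other entries are zero.

**2. Control.** For an input with address $(\ell,i,J)$, where $i=(i_1,i_2)$, we want
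$$
\pi_l(J',c)=\begin{cases}1-(J'-i_1)^2-(c-i_2)^2,&l=\ell-1,\\-(J'-J)^2,&l=\ell,\\-q,&\text{otherwise}.\end{cases}
$$
For each $l$, this is a combination of $1,J',J'^2,c,c^2$ whose five coefficients depend only on the address. Together with the indicators $\mathbb 1[l\ne\ell]$, we need at most $6T$ functions that are constant on each interval. Lemma C.1 computes each of them in two layers of width $O(NL^{-3/2})$. The total width is $O(NL^{-1/2})$. We carry their values through the network.

**3. Reading.** With this control, $\mathbf m_l=0$ for $l<\ell-1$, and $\mathbf m_{\ell-1}$ is the $i$-th unit vector. In layer $\ell$, unit $(J,c)$ has value $w_c$ and all other units vanish. Every entry of $U_{\ell+1}\mathbf m_\ell$ is less than $q$, so all later memory units vanish. Hence
$$y_{l,c}=\sigma\Bigl(\sum_{J'}m_{l,(J',c)}-\mathbb 1[l\ne\ell]\Bigr)$$
equals $w_c$ for $l=\ell$ and is zero otherwise.

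**4. Decoding.** Let $S$ be the shift of Lemma B.3, and note that $S(0)=0$. For each $c$, run the recursion $s_{0,c}=0$, $s_{l,c}=S(s_{l-1,c})+y_{l,c}$ for $l\le T-1$. It runs alongside the memory with a constant delay. Each step takes one layer, which also yields the $\beta$ bits of the leading digit of $s_{l,c}$. We carry all these bits forward.

The digits are zero for $l<\ell$. For $l=\ell,\dots,T-1$ they are the stored digits, and $S(s_{T-1,c})=a_c$. Decoding and carrying take $O(qb+q\beta T)=o(N)$ units per layer. ∎

### A.4 Proof of Theorem 3.1

**Upper bounds.** Fix $\eta>0$. The value $n=\lceil(1+\eta)V/r\rceil$ eventually violates Proposition 3.3(1), because $H\sim V$ and $W(r+\log n)=o(V)$.

If $\rho>1$, Proposition 3.3(2) shows that every admissible $n\le N^3$ satisfies
$$\frac n2\le(1+o(1))\Bigl(N^2L+\frac V{(\rho-1)L\log N}\Bigr).$$
Since the memorization property is monotone in $n$, both upper bounds follow.

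**Common part of the constructions.** Call a quantity *small* if it is $N^{o(1)}$. The numbers $L,q,\beta,r,\lambda$ are small. Let $n\le N^3$. By Lemma B.1, we may assume that the points lie in $[0,1]$, with gaps at least $\delta/(2N^9)$.

Put $v=(b^T-1)x$. Call $\lfloor v\rfloor$ the *cell* of $x$ and $\xi=v-\lfloor v\rfloor$ its *offset*. The values of $v$ have gaps at least $\gamma=(b^T-1)\delta/(2N^9)$, and
$$\log(1/\gamma)=(\rho-1+\varepsilon+o(1))L\log N.\tag{3}$$

We will split the sorted points into consecutive groups, one per address, and use their convex hulls as the intervals in Proposition 3.4. In parallel with that network, Lemma B.2 computes $\xi$ and the hash values below, in $T$ layers of width $o(N)$. It applies with $\kappa=1-\max\xi>0$, where the maximum is over the data.

**Lemma A.1 (Retrieval).** *Let $s=\lceil2\log N\rceil+2$, and let $G,r'$ be small. Suppose each address comes with $k\le G$ cells, an $r'$-bit value for each cell, and at least $kr'+s$ free positions in its string. The other bits are fixed. Then there are $s$ hash functions of the form in Lemma B.2 and a choice of the free bits with the following property. One network of constant depth and small width computes each value from $\mathbf z$ and the hash values of its cell.*

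*Proof.* For a cell with base-$b$ digits $d_1,\dots,d_T$, define $h_i=\sum_tg_{i,t}(d_t)$ for $i\in[s]$. Here all $g_{i,t}(d)$ are independent and uniform on $[G^2]$. Two cells collide under $h_i$ with probability at most $G^{-2}$. So, for a given address, some $h_i$ is injective on its cells, except with probability $2^{-s}$.

Choose independent uniform matrices $A_{i,u}\in\mathbb F_2^{r'\times q\beta T}$ for $i\in[s]$ and $u\in[TG^2]$. Give each cell the matrix $A=\sum_iA_{i,h_i}$. If some $h_i$ is injective on the cells of an address, their matrices are independent and uniform. Stack them and restrict to the free columns. The $kr'$ rows are linearly independent, except with probability $2^{-s}$.

There are at most $N^2$ addresses, so some choice works for all of them. For each address, we can then choose the free bits so that $A\mathbf z$ is the prescribed value for every cell.

To evaluate $A\mathbf z$, tabulate each $A_{i,h_i}$ as a function of $h_i$ and add the matrices over the integers. Gate the entries by the bits of $\mathbf z$, sum each row, and tabulate its parity. All these integers have small range. ∎

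**The case $\rho<1$.** Choose $\varepsilon<1-\rho$. By (3), eventually $\gamma>1$, so the points lie in distinct cells. Give an address of level $\ell$ up to $\lfloor(B_\ell-s)/r\rfloor$ points, and apply Lemma A.1 with the labels as values.

Since $s+r=o(q\beta L)$, equation (1) shows that this accommodates $(1-o(1))(1-\varepsilon)^3V/r$ points. The network has width $N'+o(N)\le N$ and depth $T+O(1)\le L$, once $c_0$ is large enough. Let $\varepsilon\to0$.

**The case $\rho>1$.** Now $\gamma<1$. Put $\mu=\lceil\log(8/\gamma)\rceil$ and $G=2q+2\lceil q\beta T/\mu\rceil$. By (3), $G=O(q)$, with a constant depending on $\rho$.

*Step 1: Thresholds.* Consider a group of at most $G$ points, in increasing order, with offsets $\xi_1,\xi_2,\dots$. Call gap $i$ *inner* if points $i$ and $i+1$ share a cell. Its length is then $\gamma_i=\xi_{i+1}-\xi_i\ge\gamma$. Order the inner gaps by length, breaking ties by index.

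An inner gap is an *anchor* if no adjacent inner gap is smaller. Anchors are not adjacent, so a group of at most $2k$ points has at most $k$ anchors. For each anchor $p$, let $\alpha_p\in[0,1)$ be a multiple of $2^{-\mu}$ within $\gamma/8$ of its midpoint.

Start at any inner gap $i$, and move to a smaller adjacent inner gap as long as possible. This ends at an anchor $p(i)$, and every gap on the way has length at most $\gamma_i$. The midpoint of gap $i$ is therefore within $(G+1)\gamma_i$ of $\alpha_{p(i)}$.

Choose $e_i\in\{0,\dots,\mu\}$ with $\gamma_i/8<2^{-e_i}\le\gamma_i/4$. There is then an integer $|u_i|\le17G$ such that
$$t_i=\alpha_{p(i)}+u_i2^{-e_i}$$
is within $\gamma_i/8$ of the midpoint of gap $i$. In particular,
$$\xi_i+\gamma/4\le t_i\le\xi_{i+1}-\gamma/4 .$$

*Step 2: Layout.* Reserve the last $R$ bits of each string for three kinds of fields, in fixed positions:

- $G$ labels;
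- $G$ descriptors, each giving $u_i$, $e_i$ and the slot in which $\alpha_{p(i)}$ is stored;
- free bits for Lemma A.1, where the value of a cell is the pair $(j,j')$ of the first and last ranks of the group's points in that cell.

We can take $R=O(G(r+\log(G\mu))+\log N)=o(q\beta L)$. Discard the $o(L)$ levels with $B_\ell<R$.

Store up to $q$ of the numbers $\alpha_p$ in the coordinates of $\mathbf a$. Store the others in slots of $\mu$ bits, counted backwards from the reserved part. An address of level $\ell$ then has room for $k_\ell=q+\lfloor(B_\ell-R)/\mu\rfloor$ anchors. Give it up to $2k_\ell\le G$ points.

*Step 3: Evaluation.* The content of every slot is affine in $(\mathbf z,\mathbf a)$. A descriptor has a small number of possible values. Tabulating and gating therefore produce all $t_i$ in constant depth and small width.

Lemma A.1 gives $(j,j')$. The rank of the input within its group is
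$$j+\sum_i\mathbb 1[j\le i<j']\,\mathbb 1[\xi>t_i].$$
Whenever the first factor is one, $|\xi-t_i|\ge\gamma/4$. So comparing and gating compute the rank exactly. A final tabulation and gating select the label with this rank. Again the width is at most $N$ and the depth at most $L$.

*Step 4: Counting.* By (3), the number of points accommodated is
$$\frac{N'^2}q\sum_\ell2k_\ell\sim N'^2\Bigl(2L+\frac{\beta L^2}\mu\Bigr)\sim(1-\varepsilon)^2N^2L\Bigl(2+\frac{1-\varepsilon}{\rho-1+\varepsilon}\Bigr).$$
Let $\varepsilon\to0$. ∎

### A.5 Proof of Theorem 4.1

**Part (1).** If $n\le N^2L$, combine Lemmas B.1 and C.1. If (2) holds and $r>L\log N$, then $n\le N^2L$. We may therefore assume (2) and $r\le L\log N$. We map the points injectively into $\{0,\dots,4n-1\}$ and then read the labels from a table.

*Step 1: Short keys.* Note that $n\le(NL)^3$, so $\log n\lesssim L\log N$. Lemmas B.1 and B.4 give a network of width $O(N)$ and depth $O(L)$ that maps the points to numbers in $[0,O(L)]$ with gaps at least $1/(2Nn^4)$.

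Multiply by $2Nn^4$ and add a shift in $[0,1)$. For a uniform shift, all fractional parts are at most $1-1/(2n)$ with probability at least $1/2$. Fix such a shift. The resulting *keys* have distinct integer parts bounded by $(NL)^{O(1)}$, and Lemma B.2 applies to them.

*Step 2: A cascade of hash tables.* Let $X_1$ be the set of keys. Given a nonempty $X_i$, put $m_i=2|X_i|$. Write the integer part of a key in the base $N_i$ specified in Step 3, with digits $d_t$, and set
$$h_i=\Bigl(\sum_tg_{i,t}(d_t)\Bigr)\bmod m_i .$$
If the $g_{i,t}(d)$ are independent and uniform modulo $m_i$, two keys collide with probability $1/m_i$. So for some choice, fewer than half of the keys in $X_i$ collide with another key of $X_i$. Let $X_{i+1}$ consist of these colliding keys.

The process ends after $I\le\log n+1$ levels. We have $m_i\le4n2^{-i}$ and $\sum_im_i<4n$.

Let $F_i(u)=1$ if exactly one key of $X_i$ hashes to $u$, and $F_i(u)=0$ otherwise. For a given key, the first $i$ with $F_i(h_i)=1$ is the last level that contains it. Assign to the key the value of $o_i=m_1+\dots+m_{i-1}+h_i$ at this level. This assignment is injective, and it equals
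$$4n\sum_{i=1}^I\sigma\Bigl(\frac{o_i}{4n}-1+F_i(h_i)-\sum_{i'<i}F_{i'}(h_{i'})\Bigr).\tag{4}$$

*Step 3: Network size.* Compute $h_i$ by Lemma B.2 and $F_i$ by Lemma B.5.

If $L\le N$, run the levels in parallel. Level $i$ uses the base and width parameter $N_i=\lceil\max\{N2^{-i/2},\sqrt N\}\rceil$ and depth $O(L)$. Its table fits because $m_i\lesssim N_i^2L^2\log N_i$. Since $I\lesssim\log N$, the total width is $O(N)$. All parameters are $N^{O(1)}$.

If $L>N$, run the levels one after another, keeping the running sums in (4). Level $i$ uses $N_i=N$ and a table of depth $O(\lceil L2^{-i/2}\rceil)$. The total depth is $O(L+\log^2L)=O(L)$. All weights are $N^{O(1)}$, except in $O(\log^2L)$ layers, where they are $L^{O(1)}$. All biases are $L^{O(1)}$.

Finally, apply Lemma B.5 to a table of $4n$ labels. In both cases, the product of the largest weights of the layers is $N^{O(L)}$. Lemma B.6 gives the parameter bound.

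**Part (2).** We have $H\lesssim WL\Lambda$ and $\log(NL)\lesssim L\Lambda$. For $n=\lceil C(N^2L+N^2L^2\Lambda/r)\rceil$, the right side of Proposition 3.3(1) is
$$O\bigl(\log^2C\cdot(N^2L^2\Lambda+N^2Lr)\bigr).$$
This is less than $nr$ for a large absolute $C$. Hence $M\lesssim N^2L+N^2L^2\Lambda/r$.

If $\lambda>CL\Lambda$ and $C$ is large, Proposition 3.3(2) fails for $k=2W$. In that case $M<4W\lesssim N^2L$. The two bounds together give the claim.

**Part (3).** On a line, the networks have Lipschitz constant at most $N^{(a+1)(L+1)}$. Two points at distance $\delta$ with labels $0$ and $2^r-1$ give $\lambda+r\le C_aL\log N$.

Now take $D=\lceil\log n\rceil$. Changing every parameter by at most $\eta$ within the class changes the output on the unit ball by at most $\eta(L+1)(D+1)((N+1)N^a)^{L+1}$. Rounding the parameters so that this is less than $1/2$ shows that
$$nr\lesssim W\bigl((a+1)L\log N+\log(D+1)\bigr).$$
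As in part (2), this fails for $n=\lceil C_aN^2L^2\log N/r\rceil$ if $C_a$ is large enough. ∎

### A.6 Proof of Theorem 4.2

**Upper bound.** Some set of at most $n-1$ coordinates distinguishes the points, and so does some linear form in these coordinates. Univariate interpolation then needs $O(n)$ edges.

Otherwise, apply Theorem 4.1(1) with $N=2$ and $L=\lceil\lambda+\sqrt{nr}\rceil$. This network has $O(D+L)$ edges.

**Lower bound.** Write $P=P(n,D,\delta,r)$. Label the origin by 0 and $\min\{D,n-1\}$ coordinate vectors by 1. Each of these coordinates needs an outgoing edge, so $P\ge\min\{D,n-1\}$. We may thus assume $D<n$.

We use the counting argument of Goldberg and Jerrum (1995). After deleting unused units, a network with at most $P$ edges has at most $P$ hidden units and $2P+1$ parameters. There are $(D+P+1)^{O(P)}$ such graphs. For a fixed graph, $m$ comparisons of outputs with thresholds are determined by the signs of at most $m2^{P+1}$ polynomials of degree at most $P+1$. By Lemma C.3, the total number $\Pi(m)$ of sign patterns satisfies
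$$\log\Pi(m)\lesssim P(P+\log m+\log D).$$

Fix $n$ separated points, which exist because $n\le\delta^{-D}$. Counting their labelings gives $nr\lesssim P(P+r+\log n)$. Hence $P\gtrsim\min\{n,\sqrt{nr}\}$.

Finally, use the random pairs of Section A.2 on a coordinate axis, so that we may count with $D=1$. A network has at most $2^P$ affine pieces on this axis, and there are at most $\Pi(2K)$ different sets $S_\phi$. With $k=\lfloor n/2\rfloor$, we obtain $1\le\Pi(2K)(2^P/K)^k$, that is,
$$k(\lambda-2-P)\lesssim P(P+\lambda).$$
If $\lambda\ge8$ and $P\le\lambda/4$, this gives $P\gtrsim n$. So in all cases $P\gtrsim\min\{n,\lambda\}$. The three lower bounds together prove the theorem. ∎

## Appendix B. Auxiliary results

### B.1 Projection and digits

The first lemma is a dimension-free version of the projection used by Park et al. (2021).

**Lemma B.1.** *For $n$ points in the unit ball that are $\delta$-separated, there is an affine map with coefficients bounded by 1 that sends them to $[0,1]$ with gaps at least $\delta/(2n^3)$.*

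*Proof.* Take an orthonormal basis of their span, of dimension $k\le n$, and draw $\mathbf u$ uniformly from $[-1,1]^k$. Each difference of two points has a coordinate of magnitude at least $\delta/\sqrt k$. Its inner product with $\mathbf u$ is therefore smaller than $\delta/(n^2\sqrt k)$ in magnitude with probability at most $n^{-2}$. Fix $\mathbf u$ for which this never happens, and use $\mathbf x\mapsto\frac12(1+\langle\mathbf u,\mathbf x\rangle/\sqrt k)$. ∎

**Lemma B.2.** *Let $b\ge2$, $k\ge1$ and $0<\kappa\le1$. For $v\in[0,b^k)$ with $v-\lfloor v\rfloor\le1-\kappa$, let $d_1,\dots,d_k$ be the base-$b$ digits of $\lfloor v\rfloor$. Any $s$ sums of the form $\sum_tg_t(d_t)$ can be computed with depth $k$ and width $O(b+s)$. The parameters are polynomial in $b^k/\kappa$ and $\max|g_t|$.*

*Proof.* Put $v_1=v$ and $v_{t+1}=v_t-d_tb^{k-t}$. All $v_t$ have the same fractional part, so
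$$\mathbb 1[d_t\ge j]=\sigma\bigl((v_t-jb^{k-t})/\kappa+1\bigr)-\sigma\bigl((v_t-jb^{k-t})/\kappa\bigr).$$
Every function of $d_t$ is affine in these indicators. ∎

In particular, the lemma computes $\lfloor v\rfloor$ and $v-\lfloor v\rfloor$. With $\kappa=1/m$, it divides an integer by a fixed integer $m$ with remainder.

We store digits with gaps between the admissible values, as in Ou et al. (2024).

**Lemma B.3.** *For digits $d_t\in\{0,\dots,b-1\}$ and a remainder $a\in[0,1)$, define words by $[\,;a]=a$ and*
$$[d_1,\dots,d_k;a]=\frac{2d_1+[d_2,\dots,d_k;a]}{2b}.$$
*All words lie in $[0,1)$. From a word $w$ with $k\ge1$, one hidden layer of at most $2b$ units computes any function of $d_1$, together with the shift $S(w)=[d_2,\dots,d_k;a]$.*

*Proof.* By induction, words lie in $[0,1)$ and $2bw\in[2d_1,2d_1+1)$. Hence $\mathbb 1[d_1\ge j]=\sigma(2bw-2j+1)-\sigma(2bw-2j)$, and $S(w)=2bw-2d_1$. ∎

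### B.2 Networks with bounded parameters

**Lemma B.4.** *Suppose $n$ points in $[0,1]$ have gaps at least $\delta$, and let $k=\lfloor\log(1/\delta)/\log N\rfloor$. A network of width $O(N)$, depth $k+1$ and parameters $O(N)$ maps them to $[0,k+1]$ with gaps at least $1/(2Nn^4)$.*

*Proof.* Let $\tau(y)=\operatorname{dist}(y,2\mathbb Z)$ and $z_l=\tau(N^l(x+\vartheta))$ for $l=0,\dots,k$, where $\vartheta$ is uniform on $[0,2]$. Then $z_{l+1}=\tau(Nz_l)$, which takes one layer of $N$ units.

For two points $x>x'$, choose $l\le k$ with $\Delta=N^l(x-x')\in(1/N,1]$. Over one period, the function $y\mapsto\tau(y+\Delta)-\tau(y)$ equals $\pm\Delta$, except on two intervals where its slope is $\pm2$. Thus $|z_l-z_l'|\le\eta:=1/(Nn^2)$ has probability at most $\eta$. Fix $\vartheta$ such that $|z_l-z_l'|>\eta$ for every pair and its index $l$.

Now output $\sum_lg_lz_l$, with independent $g_l$ uniform on $[0,1]$. The outputs of a given pair are within $\eta/(2n^2)$ with probability at most $n^{-2}$. So some choice separates all pairs. ∎

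**Lemma B.5.** *Let $r\le L\log N$ and $mr\lesssim N^2L^2\log N$. Every table $\{0,\dots,m-1\}\to\{0,\dots,2^r-1\}$ is computed by a network of width $O(N)$ and depth $O(L)$. Its biases are $(NL)^{O(1)}$. Apart from a final factor $2^r$, its weights are $N^{O(1)}$, except in $O(1+\log L/\log N)$ layers, where they are $(NL)^{O(1)}$.*

*Proof.* Let $\beta=\lfloor\log N\rfloor$ and $k=\lfloor L\log N/r\rfloor$. Pack $k$ consecutive entries into a word of $2L$ digits in base $2^\beta$. There are $O(N^2L)$ words.

Lemma B.2 splits the index into a word number and a position $e<k$. Lemma C.2 returns the word, and Lemma B.3 decodes its digits one at a time. If a decoded bit $z$ belongs to position $e'$ and has value $2^j$ within that entry, add
$$2^{j-r}\,\sigma\bigl(z-\sigma(e-e')-\sigma(e'-e)\bigr)$$
to a running sum. Finally, multiply by $2^r$. ∎

**Lemma B.6.** *Suppose a network has width $O(N)$, depth $O(L)$ and biases $N^{O(L)}$. Let $B_l\ge1$ bound the weights of its $l$-th affine map, and assume $\prod_lB_l\le N^{O(L)}$. Then the same function lies in $\mathcal F(O(N),O(L),N)$.*

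*Proof.* Let $\Gamma\ge1$ bound the biases. Divide the $l$-th weight matrix by $B_l$, and the first one additionally by $\Gamma$. Divide the $l$-th bias by $\Gamma\prod_{j\le l}B_j$. All parameters are now at most 1. By homogeneity of $\sigma$, the output has been divided by $\Gamma\prod_lB_l$. Restore this factor with $O(L)$ layers that each multiply by at most $N$. ∎

## Appendix C. Results from other papers

**Lemma C.1** (Yang, 2025, Lemma 4.2; restated in Yang and Yang, 2026, Lemma 2.4). *A continuous piecewise linear function on a compact interval with at most $6N^2L$ breakpoints agrees there with a network in $\mathcal F(6N+2,2L)$.*

**Lemma C.2** (Nagler, 2026, Section 4.2, with $p=2$; after Ou et al., 2024). *If $N\ge2$, $m\le N^2L$ and $w_0,\dots,w_{m-1}\in[0,1]$, there is a network $\phi\in\mathcal F(4N,28L,N)$ with $\phi(j)=w_j$ for all $j$.*

**Lemma C.3** (Basu et al., 2005). *Consider at most $s$ real polynomials of degree at most $d\ge1$ in $k\le s$ variables. The sets on which their sign vector in $\{-1,0,1\}^s$ takes a prescribed value have, in total, at most*
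$$\sum_{j=0}^k\binom sj4^jd(2d-1)^{k-1}\le\Bigl(\frac{8esd}k\Bigr)^k$$
*connected components. In particular, this bounds the number of sign vectors.*
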